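\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathcal M}
\newcommand{\y}{\mathcal Y}
\newcommand{\calB}{\mathcal B}
\newcommand{\msym}{\mathcal M\mathit{Sym}}
\newcommand{\ysym}{\mathcal Y\mathit{Sym}}
\newcommand{\setL}{\mathsf L}
\newcommand{\setR}{\mathsf R}
\newcommand{\setS}{\mathsf S}
\newcommand{\setT}{\mathsf T}
\newcommand{\leaf}{\mathord{|}}
\newcommand{\sh}{\mathbin{{\sqcup}\mkern-3mu{\sqcup}}}
\newcommand{\btau}{\boldsymbol\tau}

\title{Splitting and grafting on the multiplihedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multiplihedron, binary trees, Tamari order, Galois connection, Hopf modules}

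\begin{document}

\begin{abstract}
We give a short proof of the theorem of Forcey, Lauve, and Sottile that computes, in the monomial basis, the coaction of the Loday--Ronco Hopf algebra on the vertices of the multiplihedra. It uses only rotations of trees and one M\"obius inversion. We then recover both of their Hopf modules, with explicit coinvariants.
\end{abstract}

\maketitle

\section*{Introduction}

The multiplihedra $\m_\bullet$ first appeared in Stasheff's work on maps of $H$-spaces~\cite{Sta} and were realized as polytopes by Forcey~\cite{For}. Saneblidze and Umble~\cite{SU} indexed their vertices by bi-leveled trees, which are planar binary trees with some nodes distinguished. Planar binary trees themselves index the vertices of the associahedra $\y_\bullet$ and a basis of the Loday--Ronco Hopf algebra $\ysym$~\cite{LR98}.

Forcey, Lauve, and Sottile~\cite{FLS09,FLS10} let $\ysym$ coact on the span $\msym$ of bi-leveled trees by splitting. Their main theorem~\cite[Theorem~3.6]{FLS10} says that, in a basis obtained by M\"obius inversion, this coaction simply prunes a tree along its right branch. From it they obtain a Hopf module structure on $\msym$, and the coinvariants of both this and a second Hopf module $\msym_+$.

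Their proof, the only earlier one we know, descends from permutations. They show that the projection from the weak order to $\m_n$ has intervals for fibers, and they construct an order-preserving section by analyzing the covers of $\m_n$. They then prove a M\"obius function identity for such ``interval retracts'' by counting chains, and combine it with two theorems of Aguiar and Sottile~\cite{AS05,AS06}. This machinery is needed because the projection is not part of a Galois connection. (Their later paper~\cite{FLS13} treats $\msym_+$ as a composition of coalgebras, and there the primitive elements come from M\"obius inversion on certain subintervals of $\m_n$.)

We observe that the coaction is itself made of Galois connections: splitting $\m_{p+q}\to\m_p\times\y_q$ is left adjoint to grafting. This takes a few lines to check, and it replaces all of the steps above. The exceptional term in the formula of~\cite{FLS10} becomes the case $p=0$ and needs no separate argument.

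The passage from such an adjunction to a coproduct formula is due to Aguiar and Sottile, who used it for permutations~\cite[Theorem~3.1]{AS05}. It has since been applied to tableaux~\cite{MR} and put in general form for Hopf monoids~\cite{San} and for coalgebras~\cite[Theorem~3.2]{BGLPV}. Our contribution is to find the adjunction for the comodule $\msym$ and to prove it from the definitions.

Sections~\ref{sec:trees} and~\ref{sec:m} establish the adjunction for trees and for bi-leveled trees, and Section~\ref{sec:msym} deduces the theorem. Section~\ref{sec:hopf} treats the two Hopf modules. We use the definitions of~\cite{FLS10}, but none of its results.

\section{Basic Operations on Trees}\label{sec:trees}

We fix notation for trees and for the Loday--Ronco Hopf algebra, and then compare splitting with grafting in the Tamari order.

\subsection{$\y_\bullet$ and $\ysym$}

Write $\y_n$ for the set of rooted planar binary trees with $n$ (internal) nodes. From left to right, the nodes are numbered $1,\dotsc,n$ and the leaves $0,\dotsc,n$. The nodes form a poset with the root maximal. The only tree in $\y_0$ is $\leaf\,$, and any other tree is $x\vee y$, where $x$ and $y$ are the left and right subtrees of its root. A \emph{rotation} replaces a subtree $(x\vee y)\vee z$ by $x\vee(y\vee z)$. In the \emph{Tamari order}, $s\le t$ when a sequence of rotations leads from $s$ to $t$.

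The \emph{graft} $r\backslash s$ is formed by attaching the root of $s$ to the rightmost leaf of $r$. \emph{Splitting} $t$ along the path from leaf $p$ to the root gives a pair $(t_{\le p},t_{>p})$, which we abbreviate to $(t',t'')$ when the leaf is understood. Precisely, $\leaf$ splits as $(\,\leaf\,,\leaf\,)$, and
\begin{equation}\label{eq:split}
 x\vee y\quad\text{splits as}\quad
 \begin{cases}
  (x',\ x''\vee y)&\text{if the leaf is in }x,\\
  (x\vee y',\ y'')&\text{if the leaf is in }y.
 \end{cases}
\end{equation}
In particular, the node poset of $t_{\le p}$ is the restriction of that of $t$ to $[p]:=\{1,\dotsc,p\}$. Splitting at a multiset of $m$ leaves gives a forest $(t_0,\dotsc,t_m)$. For $s\in\y_m$, attaching each $t_i$ to leaf $i$ of $s$ gives a tree $(t_0,\dotsc,t_m)/s$.

The Hopf algebra $\ysym$~\cite{LR98,AS06} has a $\Q$-basis $\{F_t\mid t\in\y_\bullet\}$ and unit $1=F_{\leaf}$. For $t\in\y_n$ and $s\in\y_m$,
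\[
 \Delta(F_t)\ =\ \sum_{p=0}^n F_{t_{\le p}}\otimes F_{t_{>p}}
 \qquad\text{and}\qquad
 F_t\cdot F_s\ =\ \sum F_{(t_0,\dotsc,t_m)/s}\,,
\]
where the second sum runs over the multisets of $m$ leaves of $t$.

\subsection{Splitting and the Tamari order}

The next lemma is essentially known. Loday and Ronco~\cite{LR02} showed that the trees splitting as $(r,s)$ form an interval with maximum $r\backslash s$; see also~\cite{BGLPV}. We give a direct proof.

\begin{lemma}\label{lem:Y}
For $t\in\y_{p+q}$, $r\in\y_p$, and $s\in\y_q$,
\[
 t\le r\backslash s\quad\Longleftrightarrow\quad t_{\le p}\le r\ \text{ and }\ t_{>p}\le s\,.
\]
\end{lemma}

\begin{proof}
Consider how rotating a subtree affects the splitting at leaf $p$. If the subtree does not contain that leaf, then it passes intact into one of the two pieces and is rotated there. Otherwise the subtree contributes a subtree to each piece, and by~\eqref{eq:split} these are as follows.
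\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 \text{leaf $p$ is in}&(x\vee y)\vee z\ \text{ splits as}&x\vee(y\vee z)\ \text{ splits as}\\ \hline
 x&\bigl(x',\ (x''\vee y)\vee z\bigr)&\bigl(x',\ x''\vee(y\vee z)\bigr)\\
 y&\bigl(x\vee y',\ y''\vee z\bigr)&\bigl(x\vee y',\ y''\vee z\bigr)\\
 z&\bigl((x\vee y)\vee z',\ z''\bigr)&\bigl(x\vee(y\vee z'),\ z''\bigr)
\end{array}
\]
Each piece is either rotated or unchanged, so splitting preserves order. As $r\backslash s$ splits as $(r,s)$, this proves the forward implication.

For the converse, apply to $t$ rotations of the kind in the middle row until none is possible. These do not change the two pieces. In the resulting tree, the path from the root to leaf $p$ has no left step followed by a right step. Thus leaf $p$ is the leftmost leaf of a subtree on the right branch, so the tree is the graft of its two pieces. Hence
\[
 t\ \le\ t_{\le p}\backslash t_{>p}\ \le\ r\backslash s\,,
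\]
where the second inequality holds because a rotation in either factor of a graft is a rotation in the graft.
\end{proof}

\section{The Posets $\m_\bullet$}\label{sec:m}

We now carry a set of distinguished nodes through Lemma~\ref{lem:Y}.

\subsection{Bi-leveled trees}

For $n\ge1$, the set $\m_n$ of \emph{bi-leveled trees} consists of the pairs $(t;\setT)$ in which $t\in\y_n$ and $\setT\subseteq[n]$ is an upper order ideal of nodes having node $1$ as a minimal element. The set $\m_0$ has the single element $\leaf=(\,\leaf\,;\emptyset)$, and $\m_+:=\bigcup_{n\geq1}\m_n$. Each $\m_n$ is ordered by
\[
 (s;\setS)\le(t;\setT)\quad\Longleftrightarrow\quad s\le t\ \text{ and }\ \setS\supseteq\setT\,.
\]

Let $\setL(t)$ be the set of nodes on the left branch of $t$, that is, node $1$ and its ancestors. Then $\widehat t:=(t;\setL(t))$ is a bi-leveled tree, and $\setT\supseteq\setL(t)$ for every bi-leveled tree $(t;\setT)$. Thus $\widehat t$ is the largest bi-leveled tree with underlying tree $t$. It is written $\beta(\mathsf{max}(t))$ in~\cite{FLS10}; see Remark~\ref{rem:max}.

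\subsection{A Galois connection}

For $b=(t;\setT)\in\m_{p+q}$, $c=(r;\setR)\in\m_p$, and $s\in\y_q$, define
\[
 b_{\le p}\ :=\ \bigl(t_{\le p};\ \setT\cap[p]\bigr)
 \qquad\text{and}\qquad
 c*s\ :=\ \bigl(r\backslash s;\ \setR\cup\setL(r\backslash s)\bigr)\,.
\]
The first is bi-leveled because it is obtained by restricting the node poset. For the second, note that $\setL(r\backslash s)=\setL(r)\subseteq\setR$ when $c\ne\leaf\,$. Therefore
\begin{equation}\label{eq:star}
 c*s\ =\
 \begin{cases}
  c\backslash s:=(r\backslash s;\setR)&\text{if }c\ne\leaf\,,\\
  \widehat s&\text{if }c=\leaf\,,
 \end{cases}
\end{equation}
and both of these are bi-leveled.

\begin{lemma}\label{lem:M}
With $b$, $c$, and $s$ as above,
\[
 b\le c*s\quad\Longleftrightarrow\quad b_{\le p}\le c\ \text{ and }\ t_{>p}\le s\,.
\]
\end{lemma}

\begin{proof}
The left side says that $t\le r\backslash s$, $\setT\supseteq\setR$, and $\setT\supseteq\setL(r\backslash s)$. The third condition follows from the first, since $\setT\supseteq\setL(t)$ and a rotation never adds a node to the left branch. The second is equivalent to $\setT\cap[p]\supseteq\setR$, since $\setR\subseteq[p]$. Now apply Lemma~\ref{lem:Y} to the first.
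\end{proof}

\section{The Comodule $\msym$}\label{sec:msym}

Let $\msym$ be the graded vector space with basis $\{F_b\mid b\in\m_\bullet\}$, and write $1=F_{\leaf}$. The coaction $\rho\colon\msym\to\msym\otimes\ysym$ is given by
\[
 \rho(F_b)\ :=\ \sum_{p=0}^n F_{b_{\le p}}\otimes F_{t_{>p}}
 \qquad\text{for }b=(t;\setT)\in\m_n\,.
\]
The \emph{monomial bases} of $\msym$ and $\ysym$ are $M_b:=\sum_{d\ge b}\mu(b,d)F_d$ and $M_t:=\sum_{s\ge t}\mu(t,s)F_s$, where $\mu$ is the M\"obius function of $\m_n$ or of $\y_n$. Equivalently,
\begin{equation}\label{eq:FM}
 F_b\ =\ \sum_{d\ge b}M_d\qquad\text{and}\qquad F_t\ =\ \sum_{s\ge t}M_s\,.
\end{equation}

\begin{theorem}[{\cite[Theorem~3.6]{FLS10}}]\label{thm:main}
For every $b=(t;\setT)\in\m_\bullet$,
\[
 \rho(M_b)\ =\ \sum_{c*s=b}M_c\otimes M_s\,.
\]
That is, by~\eqref{eq:star}, $\rho(M_b)$ is the sum of $M_c\otimes M_s$ over all decompositions $b=c\backslash s$ with $c\in\m_+$, plus the term $1\otimes M_t$ when $b=\widehat t$.
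\end{theorem}

For example, let $y$ be the tree with one node, $t=y\vee y$, and $b=(t;\{1,2,3\})$. Then $M_b=F_b-F_{\widehat t}$. The splittings of $b$ and $\widehat t=(t;\{1,2\})$ agree for $p\le2$, so $\rho(M_b)=M_b\otimes1$. Accordingly, $b*\leaf$ is the only factorization of $b$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $b=(t;\setT)\in\m_n$, \eqref{eq:FM} and Lemma~\ref{lem:M} give
\begin{align*}
 \sum_{d\ge b}\rho(M_d)\ =\ \rho(F_b)
 \ &=\ \sum_{p=0}^n\ \sum_{c\ge b_{\le p}}\ \sum_{s\ge t_{>p}}M_c\otimes M_s\\
 &=\ \sum_{c*s\ge b}M_c\otimes M_s
 \ =\ \sum_{d\ge b}\ \sum_{c*s=d}M_c\otimes M_s\,.
\end{align*}
The theorem follows by M\"obius inversion on $\m_n$.
\end{proof}

The same computation, with Lemma~\ref{lem:Y} in place of Lemma~\ref{lem:M}, proves the formula of Aguiar and Sottile~\cite[Theorem~5.1]{AS06},
\begin{equation}\label{eq:Delta}
 \Delta(M_t)\ =\ \sum_{r\backslash s=t}M_r\otimes M_s\,.
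\end{equation}

Let $\msym_+$ be the span of $\{F_b\mid b\in\m_+\}$, and define $\rho_+\colon\msym_+\to\msym_+\otimes\ysym$ by omitting the term $p=0$ from $\rho(F_b)$. This discards the component in $1\otimes\ysym$, so Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}[{\cite[Corollary~4.2]{FLS10}}]\label{cor:plus}
For $b\in\m_+$, we have $\rho_+(M_b)=\sum M_c\otimes M_s$, summed over all decompositions $b=c\backslash s$ with $c\in\m_+$.
\end{corollary}

\section{Two Hopf Modules}\label{sec:hopf}

A right $\ysym$-module with a right coaction $\rho$ is a \emph{Hopf module} if $\rho(x\cdot h)=\rho(x)\cdot\Delta(h)$ for all $x$ and $h$. Its \emph{coinvariants} are the elements $x$ with $\rho(x)=x\otimes1$. We find the coinvariants of $\msym$ and $\msym_+$, and then supply the actions.

\subsection{Coinvariants and the Hopf module $\msym$}

Let $\calB\subset\m_+$ be the set of bi-leveled trees whose ideal contains the rightmost node. Form $\calB'$ from $\calB$ by removing all trees of the form $\widehat t$ and then adjoining $\leaf\,$.

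\begin{corollary}[{\cite[Section~4]{FLS10}}]\label{cor:free}
The rule $c\otimes M_t\mapsto M_{c*t}$ defines isomorphisms of graded right $\ysym$-comodules
\[
 \Q\calB\otimes\ysym\ \longrightarrow\ \msym_+
 \qquad\text{and}\qquad
 \Q\calB'\otimes\ysym\ \longrightarrow\ \msym\,,
\]
where the sources have the coaction $\mathrm{id}\otimes\Delta$. The coinvariants of $\msym_+$ and $\msym$ have bases $\{M_c\mid c\in\calB\}$ and $\{M_c\mid c\in\calB'\}$, respectively.
\end{corollary}

\begin{proof}
Let $b=(t;\setT)\in\m_+$ and $p=\max\setT$. The ancestors of node $p$ lie in $\setT$, hence to its left, so $p$ is on the right branch of $t$. Pruning its right subtree $s$ gives $b=c*s$ with $c\in\calB$. This factorization is unique, since $c\in\calB$ forces $c$ to have $p$ nodes. As $b$ and $c$ have the same ideal and the same left branch, $c\notin\calB'$ exactly when $b=\widehat t=\leaf*t$. Thus $*$ gives bijections $\calB\times\y_\bullet\to\m_+$ and $\calB'\times\y_\bullet\to\m_\bullet$, and both maps are linear isomorphisms.

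By the definition of $*$, we have $(c*r)*s=c*(r\backslash s)$. For $c\in\calB'$, uniqueness therefore shows that $d*s=c*t$ if and only if $d=c*r$ with $r\backslash s=t$. Theorem~\ref{thm:main} now reads
\[
 \rho(M_{c*t})\ =\ \sum_{r\backslash s=t}M_{c*r}\otimes M_s\,.
\]
Likewise, Corollary~\ref{cor:plus} gives this formula for $\rho_+$ and $c\in\calB$. By~\eqref{eq:Delta}, the two isomorphisms carry $\mathrm{id}\otimes\Delta$ to $\rho_+$ and $\rho$, which in particular are coactions. Finally, the coinvariants of $\ysym$ are the scalars, as one sees by applying the counit to the first factor of $\Delta(h)=h\otimes1$.
\end{proof}

Since $\Delta$ is an algebra map, right multiplication in the second factor makes $\Q\calB'\otimes\ysym$ a Hopf module. Transporting this action, as in~\cite[Section~4.2]{FLS10}, gives the first of the two structures.

\begin{corollary}
Write $M_t\cdot M_s=\sum_r a_{t,s}^rM_r$ in $\ysym$. The coaction $\rho$ and the action
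\[
 M_{c*t}\cdot M_s\ :=\ \sum_r a_{t,s}^r\,M_{c*r}\qquad(c\in\calB')
\]
make $\msym$ a $\ysym$--Hopf module.
\end{corollary}

\subsection{The Hopf module $\msym_+$}

The second action is defined in the fundamental basis. For $b=(t;\setT)\in\m_+$ and $s\in\y_m$, put
\begin{equation}\label{eq:action}
 F_b\cdot F_s\ :=\ \sum F_{((t_0,\dotsc,t_m)/s;\ \setS)}\,,
\end{equation}
where the sum runs over the splittings of $t$ with $t_0\ne\leaf\,$, and $\setS$ consists of the nodes coming from $\setT$ or from $s$.

\begin{theorem}[{\cite[Theorem~4.1]{FLS10}}]\label{thm:plus}
The action~\eqref{eq:action} and the coaction $\rho_+$ make $\msym_+$ a $\ysym$--Hopf module.
\end{theorem}

We will see that this action is the classical half-shuffle of words, that is, the shuffle that keeps the first letter in place. We use the encodings of trees by words from~\cite{LR98,FLS10}. For a word $w$ of distinct integers, set $\tau(\emptyset):=\leaf$ and $\tau(w):=\tau(u)\vee\tau(v)$ when $w=u\,k\,v$ with $k$ its largest letter. Set
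\[
 \beta(w)\ :=\ \bigl(\tau(w);\ \{i\mid w_i\ge w_1\}\bigr)\,.
\]
The words with $\tau(w)=t$ are the order-preserving labelings of the nodes of $t$, so $\beta(w)$ is bi-leveled. Every $(t;\setT)\in\m_+$ arises in this way: label first the nodes outside $\setT$, then node $1$, and then the rest of $\setT$.

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
By~\eqref{eq:split} and induction, cutting a word into factors $w=w^0\dotsm w^m$ corresponds to splitting $\tau(w)$ into $(\tau(w^0),\dotsc,\tau(w^m))$. Write $w<v$ if every letter of $w$ is less than every letter of $v=v_1\dotsm v_m$. In that case the definition of $\tau$ gives
\[
 \tau(w^0v_1w^1\dotsm v_mw^m)\ =\ \bigl(\tau(w^0),\dotsc,\tau(w^m)\bigr)/\tau(v)\,.
\]
If also $w^0\neq\emptyset$, then the ideal that $\beta$ assigns to this word is the set $\setS$ of~\eqref{eq:action}, for $b=\beta(w)$ and $s=\tau(v)$.

Fix a letter $a$, and extend $\pi(u):=F_{\beta(au)}$ and $\btau(u):=F_{\tau(u)}$ linearly. Let $\sh$ be the shuffle product and $\delta$ the deconcatenation coproduct of words. The previous paragraph says that
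\begin{align*}
 \btau(u)\cdot\btau(v)&=\btau(u\sh v)\quad\text{if }u<v,&
 \Delta\circ\btau&=(\btau\otimes\btau)\circ\delta,\\
 \pi(u)\cdot\btau(v)&=\pi(u\sh v)\quad\text{if }au<v,&
 \rho_+\circ\pi&=(\pi\otimes\btau)\circ\delta.
\end{align*}
Shuffling is associative, and $\delta(u\sh v)=\delta(u)\sh\delta(v)$ because a cut of a shuffle amounts to a cut of each word together with shuffles of the two prefixes and of the two suffixes. Any bi-leveled tree in $\m_+$ and any two trees may be represented by words $au<v<v'$, and then
\begin{gather*}
 \bigl(\pi(u)\cdot\btau(v)\bigr)\cdot\btau(v')\ =\ \pi(u\sh v\sh v')
   \ =\ \pi(u)\cdot\bigl(\btau(v)\cdot\btau(v')\bigr)\,,\\
 \rho_+\bigl(\pi(u)\cdot\btau(v)\bigr)\ =\ (\pi\otimes\btau)\bigl(\delta(u)\sh\delta(v)\bigr)
   \ =\ \rho_+\bigl(\pi(u)\bigr)\cdot\Delta\bigl(\btau(v)\bigr)\,.
\end{gather*}
As $F_b\cdot1=F_b$, and $\rho_+$ is a coaction by Corollary~\ref{cor:free}, all the axioms hold.
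\end{proof}

\begin{remark}\label{rem:max}
In~\cite{FLS10}, $\mathsf{max}(t)$ is the $132$-avoiding permutation $w$ with $\tau(w)=t$. Its letters $w_i\ge w_1$ occur in increasing order, so they are exactly its left-to-right maxima. These label the left branch of $t$. Hence $\beta(\mathsf{max}(t))=\widehat t$, and the exceptional case of Theorem~\ref{thm:main} is the one stated there.
\end{remark}

\end{document}
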